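# Exact confinement length and its jump at the Mott state of a 1D $\mathbb Z_2$ lattice gauge theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamical charges coupled to a one-dimensional $\mathbb Z_2$ gauge field are confined, and their gauge-invariant Green's function decays exponentially. It has been argued that this function cannot detect the Mott transition of the resulting mesons. Here we determine its decay length rigorously at infinite nearest-neighbor repulsion, for every electric field and every filling $2/3\le n<1$. The length is discontinuous: in the Mott state at $n=2/3$ it is exactly one third of its limit from the metal. The extra decay comes from a soliton that must accompany the Wilson line. At finite repulsion, bosonization yields a universal relation for the power-law prefactor of the Green's function. Combined with the Bethe ansatz, it also shows that an arbitrarily weak field produces the Mott state once the repulsion exceeds about $0.48$ times the hopping.

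*Introduction.–* Lattice gauge theories (LGTs) provide the standard setting for confinement [1], and their $\mathbb Z_2$ versions are now accessible to cold-atom experiments [2]. With static charges, confinement is quantified by a string tension. With a finite density of mobile charges, one uses instead the decay length $\xi$ of a Green's function that contains a Wilson line.

For the one-dimensional (1D) $\mathbb Z_2$ LGT, Borla *et al.* found numerically that $\xi$ is finite at nonzero electric field [3]. Kebrič *et al.* explained this by a broken translational symmetry in a basis of string lengths [4]. They also found a Mott insulator of mesons at filling $2/3$. Since the Green's function decays exponentially in both phases, they concluded that it does not detect the transition. Later studies obtained $\xi$ numerically at half filling, at finite temperature and in other Gauss-law sectors [5–7]. We know of no exact value at finite density.

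In this letter we go from the existence of exponential decay to its exact rate. First, we prove a closed formula for $\xi$ at infinite repulsion. It shows that the Green's function does detect the Mott state. Second, we use bosonization to derive the asymptotic form of the Green's function at finite repulsion and to locate the Mott transition at weak field. The first result is a theorem. The others have the usual status of Luttinger-liquid derivations.

*Model.–* We study $N$ hard-core bosons on an open chain of $L$ sites [4],

$$H=-t\sum_i\big(a_i^\dagger\tau^z_{i,i+1}a_{i+1}+\text{h.c.}\big)-h\sum_i\tau^x_{i,i+1}+V\sum_i n_in_{i+1},\tag{1}$$

with $t>0$. The Gauss law is $\tau^x_{i-1,i}\tau^x_{i,i+1}=(-1)^{n_i}$, and $\tau^x=1$ at the left boundary. In the ground state at filling $N/L\to n$ we define

$$g(d)=\lim_{L\to\infty}\frac1L\sum_i\big\langle a_i^\dagger\,\tau^z_{i,i+1}\cdots\tau^z_{i+d-1,i+d}\,a_{i+d}\big\rangle,\qquad \xi^{-1}=-\limsup_{d\to\infty}\frac{\ln g(d)}{d}.\tag{2}$$

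*String-length representation.–* Following Ref. [4], let $\ell_z$ count the holes that have exactly $z$ charges on their left. The electric field on this string is $(-1)^z$.

For $n>1/2$, the limit $V=\infty$ selects the configurations with the fewest adjacent charges. These have $\ell_z\in\{0,1\}$ and $\ell_0=\ell_N=0$. A Jordan–Wigner transformation then gives, up to a constant,

$$H=-t\sum_z\big(f_z^\dagger f_{z+1}+\text{h.c.}\big)-h\sum_z(-1)^zf_z^\dagger f_z .\tag{3}$$

The fermions have density $\rho=1/n-1$ and energies $\pm E_k$, where $E_k=\sqrt{4t^2\cos^2k+h^2}$. The band insulator at $\rho=1/2$ is the Mott state identified in Ref. [4].

*Exact confinement length.–* Our main result is the following.

**Theorem.** Let $V=\infty$ and $h\neq0$, and put $\gamma=\operatorname{arsinh}(|h|/2t)$. In the metal, $2/3<n<1$,

$$\xi^{-1}=n\kappa,\qquad \kappa=\frac1{2\pi}\int_0^{\pi\rho}\ln\Big(1+\frac{h^2}{4t^2\cos^2k}\Big)dk ,\tag{4}$$

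and this tends to $\gamma/3$ as $n\downarrow2/3$. In the Mott state, $n=2/3$,

$$\xi^{-1}=\gamma .\tag{5}$$

The proof is in Supplementary Sections A–C. At weak field the two phases even have different exponents. The metal has $\xi^{-1}\simeq nh^2\tan(\pi\rho)/(8\pi t^2)$, whereas the Mott state has $\xi^{-1}\simeq|h|/2t$.

The origin of the jump is visible in the string-length basis. The operator in Eq. (2) moves a hole by $d$ sites and leaves everything in between in place. For $d\ge2$ it acts on consecutive string lengths as

$$(1,w,0,0)\;\longrightarrow\;(0,0,w,1),\qquad d=r+|w|+2,\tag{6}$$

where $w\in\{0,1\}^r$ contains $|w|$ ones. It therefore translates $w$ by one site, and it also carries one unit of string length from one end to the other.

The translation exchanges $h$ and $-h$. It costs a factor $e^{-\kappa}$ per string, which is the fidelity per site [8] between the two ground states. This is the mechanism of Ref. [4], where the operators at the ends were treated as constants.

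Those operators, however, change the conserved total string length locally. In the metal this does not affect the exponential rate. In the Mott state it costs a further factor $e^{-\gamma}$ per string. There $\kappa=\gamma/2$, so $\xi^{-1}=\frac23(\frac\gamma2+\gamma)=\gamma$.

*Field theory analysis.–* We now turn to finite $V$ and assume that the metal is a Luttinger liquid with parameter $K$ [9,10]. Let $\varphi=nx+\delta\varphi$ be the coarse-grained number of charges to the left of $x$. With the sound velocity set to one, its action is $\frac{\pi}{2K}\int(\nabla\delta\varphi)^2$.

The Green's function inserts an equal-time cut of length $d$, across which $\varphi$ jumps by one. The vortices at the two ends contribute $d^{-1/2K}$. For $h\ne0$ only even shifts of $\varphi$ are symmetries. The cut is then a physical line, with a tension $\sigma(n)$ that depends on the local density. Its action is

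$$\int_0^d\sigma(n+\partial_x\delta\varphi)\,dx=\sigma d+\sigma'(n)\,[\delta\varphi(d)-\delta\varphi(0)]+\dots\tag{7}$$

Higher gradients are irrelevant on a line. So is any non-oscillating cosine, since stability of the metal requires its dimension to be at least two. The remaining marginal operator, $\partial_\tau\varphi$, is odd under time reflection. It is excluded because that reflection maps the line to itself: the jumps $+1$ and $-1$ differ by an even shift.

The bracket in Eq. (7) is Gaussian with variance $(K/\pi^2)\ln d$. For $d\gg\xi$ we obtain

$$g(d)\propto d^{-\alpha}e^{-d/\xi},\qquad \xi^{-1}=\sigma,\qquad \alpha=\frac1{2K}-\frac{K}{2\pi^2}\Big(\frac{\partial\xi^{-1}}{\partial n}\Big)^2 .\tag{8}$$

Fits of this form have treated $\alpha$ and $\xi$ as independent parameters [5,6]. Equation (8) relates them. Section B gives an independent check at $V=\infty$.

In the Mott state, $\varphi$ is pinned at minima spaced by $2/3$. The unit jump splits as $1=\frac13+\frac23$. The line absorbs the first part, and the second is a soliton world line running alongside it. Unless the soliton binds to the line, its tension adds to $\sigma$. We therefore expect $\xi$ to jump at finite $V$ as well. At $V=\infty$ the two tensions are $\gamma/3$ and $2\gamma/3$.

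*Mott transition at weak field.–* At $h=0$, Eq. (1) is the XXZ chain with $\Delta=V/2t$. The electric field is the parity of the number of charges on the left. It thus contains all odd harmonics of the counting field,

$$\tau^x\simeq\sum_{j\ \mathrm{odd}}C_j\cos(j\pi\varphi),\qquad \dim\cos(j\pi\varphi)=j^2K/4 .\tag{9}$$

References [3,4] kept only $j=1$, which always oscillates in space. At $n=2/3$ the term $j=3$ does not oscillate. No symmetry forbids $C_3$, and Eq. (3) shows that it is nonzero at $V=\infty$. We assume that it does not vanish accidentally at the $V$ considered.

The usual criterion for pinning by a weak commensurate potential [10,11] now applies. An arbitrarily weak field opens a charge gap when $K<8/9$, with

$$\Delta_c\propto t\,|h/t|^{1/(2-9K/4)} .\tag{10}$$

The value $8/9$ is the critical one found in Ref. [4] at $h\to\infty$. At $h=0$ the Bethe ansatz gives $K(V)$, which decreases from $1$ to $4/9$. Solving $K=8/9$ (Section D) gives the weak-field end point of the phase boundary,

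$$V_*\approx0.48\,t .\tag{11}$$

At $V=\infty$, Eq. (10) reproduces the linear gap of Eq. (3). At $V=t$, Ref. [4] fitted the gap with a Berezinskii–Kosterlitz–Thouless onset at $h_c\approx0.15\,t$. We find $K\approx0.80$ there, and hence $h_c=0$ with a gap growing roughly as $h^5$. Such a high power is easily mistaken for an onset at finite field.

*Discussion and outlook.–* We have obtained the exact confinement length of dynamical $\mathbb Z_2$ charges along a line that includes both a metal and a Mott insulator. A broken translational symmetry in the string-length basis accounts for the whole decay rate in the metal, but for only one third of it in the insulator.

Our proof does not cover $1/2<n<2/3$ or finite $V$. Equations (8), (10) and (11) could be tested with existing matrix-product-state methods, as could the jump of $\xi$ at finite $V$.

## Supplementary Material

In Sections A–C we take $V=\infty$ and $0<\rho\le1/2$. We set $\gamma_\rho=0$ for $\rho<1/2$ and $\gamma_\rho=\gamma$ for $\rho=1/2$.

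### A. Determinant representation

On the $m=r+3$ sites $1,\dots,m$ define

$$G_r(x)=\sum_{w\in\{0,1\}^r}x^{|w|}\,\Big\langle\,|1,w,0,0\rangle\langle0,0,w,1|\,\Big\rangle ,$$

in the infinite Fermi sea. The coefficients are nonnegative, because the ground state is positive in the occupation basis.

Shifting the window by one site replaces $h$ by $-h$, and we call the two resulting polynomials $G_r^\pm$. Equations (2) and (6) give

$$\sum_{d\ge2}g(d)x^d=\frac n2\sum_{r\ge0}x^{r+2}\big[G_r^+(x)+G_r^-(x)\big].\tag{S1}$$

We will prove, for either sign of $h$ and all $x>0$, that

$$\Lambda(x):=\limsup_{r\to\infty}\frac1r\ln G_r(x)=\rho\ln x-\kappa-\gamma_\rho .\tag{S2}$$

The radius of convergence of (S1) is $e^{1/\xi}$, and it is fixed by $\ln x+\Lambda(x)=0$. Since $1+\rho=1/n$, this gives $\xi^{-1}=n(\kappa+\gamma_\rho)$. Section B shows that $\kappa=\gamma/2$ at $\rho=1/2$, so the theorem follows from (S2).

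On $\ell^2(\mathbb Z)$ let $Ue_z=e_{z-1}$ and $T=U+U^{-1}$. The one-particle Hamiltonian is $\mathsf h=-tT-h(-1)^z$. The Fermi projector $P$ is real and commutes with $U^2$.

For $|k|<\pi/2$, on the span of the plane waves $k$ and $k+\pi$,

$$U=e^{ik}\sigma^z,\qquad \mathsf h=-2t\cos k\,\sigma^z-h\sigma^x,\qquad P=\tfrac12(1-\mathsf h/E_k)\,\mathbf 1_{|k|<\pi\rho}.$$

In the occupied state, $\langle\sigma^z\rangle=c_k:=2t\cos k/E_k$. The operator $\Phi=1-P+yPU$ therefore has $\det\Phi(k)=ye^{ik}c_k$ for $|k|<\pi\rho$, and determinant $1$ otherwise. Consequently

$$\int_{-\pi/2}^{\pi/2}\frac{dk}{2\pi}\ln|\det\Phi(k)|=\rho\ln|y|-\kappa .\tag{S3}$$

As in Lenard's treatment of hard-core bosons [12], $G_r$ is a minor. Let $\Gamma(B)$ be the second quantization of a matrix $B$ on the window. Then $\langle\Gamma(B)\rangle=\det(1-P+PB)$, with $P$ restricted to the window.

Choose $Be_z=ye_{z-1}$ for $3\le z\le m-1$ and $Be_z=0$ otherwise. Including the Jordan–Wigner sign $(-1)^{|w|}$,

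$$G_r(-y)=\langle f_1^\dagger\,\Gamma(B)f_m\rangle=\partial_s\big\langle\Gamma(B+s|e_1\rangle\langle e_m|)\big\rangle .$$

The derivative replaces column $m$ of the determinant by $Pe_1$. Adding column $1$, which is $(1-P)e_1$, turns it into $e_1$.

Let $\Pi$ project on $z\ge3$, and put $A=1-P+yPU\Pi$. Let $A_m$ be the restriction of $A$ to the window. Expanding along column $m$ gives

$$G_r(-y)=\pm\det\,[A_{zz'}]_{\,2\le z\le m,\ 1\le z'\le m-1}=\pm\,a_m\det A_m,\qquad a_m:=(A_m^{-1})_{m1}.\tag{S4}$$

The last form holds whenever $A_m$ is invertible.

### B. Upper bound

We use the block Avram–Parter theorem [13]. Let $\Psi$ be a bounded operator commuting with $U^2$, with $2\times2$ symbol $\Psi(k)$. Let $s_j$ be the singular values of its $m\times m$ section. Then, for continuous $F$,

$$\frac1m\sum_jF(s_j)\to\int_{-\pi/2}^{\pi/2}\frac{dk}{2\pi}\operatorname{tr}F(|\Psi(k)|).$$

By interlacing, changes of bounded rank and norm do not affect this limit. Take $F(s)=\ln\max(s,\epsilon)$ and let $\epsilon\to0$. It follows that $\limsup m^{-1}\ln|\det|$ of the sections is at most $\int\frac{dk}{2\pi}\ln|\det\Psi(k)|$.

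Apart from two columns, the minor in (S4) is a section of $U\Phi$. Setting $y=-x$ and using (S3) gives $\Lambda(x)\le\rho\ln x-\kappa$.

At $\rho=1/2$ this can be improved by continuing to complex momenta [14]. The symbol of $P$ is then analytic for $|\operatorname{Im}k|<\gamma$. Conjugate the minor by $\operatorname{diag}(e^{\eta z})$, with $0\le\eta<\gamma$. Its determinant is unchanged, the two exceptional columns stay bounded, and $k$ becomes $k+i\eta$. With $\zeta=e^{2ik}$,

$$\det(U\Phi)=-y\,\zeta\,\frac{t(1+\zeta)}{E_k},\qquad E_k^2=t^2e^{2\gamma}(1+e^{-2\gamma}\zeta)(1+e^{-2\gamma}/\zeta).$$

On the circle $|\zeta|=e^{-2\eta}$, the mean of $\ln|1+\zeta|$ is $0$ and the mean of $\ln|E_k|$ is $\ln t+\gamma$. The integral therefore equals $\frac12\ln|y|-\frac\gamma2-\eta$.

Setting $\eta=0$ shows that $\kappa=\gamma/2$. Letting $\eta\uparrow\gamma$ completes the proof of "$\le$" in (S2).

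*Check of Eq. (8).–* This remark is not part of the proof. In the metal at $y=-x$, the logarithm of $\det(U\Phi)$ jumps at the Fermi points. The relevant branches are $\ln(xc_F)\pm i\pi(1+\rho)$, where $c_F=c_{\pi\rho}$. A formal use of the Fisher–Hartwig formula [15] at $x=e^{1/\xi}$ gives

$$\alpha=\frac{(1+\rho)^2}{2}-\frac{(\xi^{-1}+\ln c_F)^2}{2\pi^2}.$$

This agrees with Eq. (8), because $K=n^2$ at $V=\infty$ [4] and Eq. (4) gives $n\,\partial_n\xi^{-1}=\xi^{-1}+\ln c_F$.

### C. Lower bound

We show that $\det A_m$ attains the value (S3), and that $a_m$ cannot decay at a rate larger than $\gamma_\rho$. The second step adapts an idea of Nevai and Totik [16]: fast decay of such corner entries forces analyticity. All vectors below are real.

**Lemma 1.** Let $u\in\ell^2(\mathbb Z)$. If $u_z$ and $(Pu)_z$ are $O(e^{-\eta z})$ as $z\to+\infty$ for some $\eta>\gamma_\rho$, then $Pu=0$. The mirror statement also holds.

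*Proof.* The Fourier transform of a sequence with this decay is analytic for $0<\operatorname{Im}k<\eta$ and has $L^2$ boundary values on the real axis.

For $\rho<1/2$, the transform of $Pu$ vanishes on an interval around $k=\pi/2$. It therefore vanishes identically.

For $\rho=1/2$, put $u'=(1-2P)u$, which has the same decay. Then $\widehat{\mathsf hu}=E_k\,\widehat{u'}$ on the real axis. Hence $(\widehat{\mathsf hu})^2=E_k^2\,(\widehat{u'})^2$ throughout the strip. The function $E_k^2$ has a simple zero at $k=\pi/2+i\gamma$, while a nonzero square has only zeros of even order. Thus $u'=0$, and so $u=0$. ∎

**Lemma 2.** For every $\delta>0$ there is a constant $C$ such that all $p\in\operatorname{Ran}P$ satisfy

$$p_1^2+p_2^2\le\delta\|Tp\|^2+C\sum_{z\le0}p_z^2 .$$

Translated and reflected versions also hold.

*Proof.* Otherwise there is a sequence with $p_1^2+p_2^2=1$, with $\|Tp\|$ bounded, and with $\sum_{z\le0}p_z^2\to0$. The vectors $u=(1+U^2)p$ lie in $\operatorname{Ran}P$ and have norm $\|Tp\|$.

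Pass to a weakly convergent subsequence. Its limit lies in $\operatorname{Ran}P$ and vanishes for $z\le-2$, so it is zero by Lemma 1. Then $p_1=u_{-1}-p_{-1}\to0$ and $p_2=u_0-p_0\to0$, a contradiction. ∎

**Lemma 3.** Fix a sufficiently small $y>0$. There is a constant $C$, independent of $m$, such that $\|Tv\|^2\le C\|v\|\,\|A_mv\|$ for all $v$ supported in $[1,m]$.

*Proof.* Put $\bar v=U\Pi v$, which is supported in $[2,m-1]$. Put $F=Av\in\ell^2(\mathbb Z)$, whose restriction to the window is $f=A_mv$. The vectors

$$p=v-F=P(v-y\bar v),\qquad q=y\bar v-F=(1-P)(y\bar v-v)$$

are orthogonal. This gives $y\langle v,\bar v\rangle+\|F\|^2=\langle v+y\bar v,f\rangle$. We also have

$$\langle v,Tv\rangle=2v_1v_2+2\langle v,\bar v\rangle,\qquad \langle Tv,F\rangle=v_1F_0+v_mF_{m+1}+\langle Tv,f\rangle .$$

In an occupied mode, $\langle T\rangle=4t\cos^2k/E_k$ and $T^2=4\cos^2k$. Therefore $\langle p,Tp\rangle\ge b\|Tp\|^2$ with $b=t/E_0$.

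Expand $\langle p,Tp\rangle$ using $p=v-F$ and $\|T\|\le2$. The three identities above then yield

$$b\|Tp\|^2+\Big(\frac2y-4\Big)\|F\|^2\le2v_1^2+v_2^2+v_m^2+C_y\|v\|\,\|f\| .$$

Now $v_z^2\le2p_z^2+2\|F\|^2$, and $p=-F$ outside the window. Applying Lemma 2 at both ends gives

$$2v_1^2+v_2^2+v_m^2\le\tfrac b2\|Tp\|^2+C'\|F\|^2,$$

with $C'$ independent of $y$ and $m$. Choose $y$ with $2/y\ge C'+5$. Then $\frac b2\|Tp\|^2+\|F\|^2\le C_y\|v\|\,\|f\|$. The claim follows from $\|Tv\|\le\|Tp\|+2\|F\|$. ∎

*The determinant.–* Fix $y$ as in Lemma 3. On the window, the form $\|Tv\|^2=\langle v,(2+U^2+U^{-2})v\rangle$ describes two open chains, one on each sublattice. Its $j$th smallest eigenvalue is at least $c(j/m)^2$.

By Lemma 3 and the min–max principle, the $j$th smallest singular value of $A_m$ is at least $c'(j/m)^2$. In particular $\|A_m^{-1}\|=O(m^2)$.

The same bound makes $\ln s_j$ uniformly integrable, so the Avram–Parter theorem applies to the logarithm itself. With (S3),

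$$\frac1m\ln|\det A_m|\to\rho\ln y-\kappa .\tag{S5}$$

*The corner entry.–* Let $v^{(m)}=A_m^{-1}e_1$, extended by zero. Its last entry is $a_m$.

Write $v^{(m)}-v^{(m-1)}=a_me_m+\chi$, with $\chi$ supported in $[1,m-1]$. On that interval, $A_{m-1}\chi=-a_mAe_m$. Hence

$$\|v^{(m)}-v^{(m-1)}\|\le Cm^2|a_m| .$$

Suppose that $a_m=O(e^{-\eta m})$ for some $\eta>\gamma_\rho$. Then $v^{(m)}$ converges in $\ell^2$ to a vector $v$ supported in $z\ge1$. Only the increments with $m\ge z$ contribute to $v_z$. So $v_z=O(e^{-\eta'z})$ for every $\eta'<\eta$.

Put $u=yU\Pi v-v$. In the limit, the equation $A_mv^{(m)}=e_1$ becomes

$$v_z+(Pu)_z=\delta_{z1}\qquad(z\ge1).$$

Both $u$ and $Pu$ thus decay at a rate larger than $\gamma_\rho$, and Lemma 1 gives $Pu=0$. It follows that $v=e_1$, so $u=-e_1$ and $Pe_1=0$. This is impossible, since the density $P_{11}$ is positive. Therefore

$$\limsup_{m\to\infty}\frac1m\ln|a_m|\ge-\gamma_\rho .\tag{S6}$$

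*Conclusion.–* Positivity of the coefficients gives $G_r(y)\ge|G_r(-y)|$. Together with (S4)–(S6) and Section B, this proves (S2) at $x=y$.

The difference between the two sides of (S2) is convex in $\ln x$. It is nonpositive everywhere and zero at $x=y$, so it vanishes identically. This proves (S2) and the theorem. ∎

### D. Bethe-ansatz threshold

At $h=0$ and $n=2/3$ the holes form an XXZ chain of density $1/3$. Its Luttinger parameter is $K=Z(Q)^2$, where $Z$ is the dressed charge [9,17]. In momentum variables,

$$Z(k)+\int_{-Q}^QR(k,q)Z(q)\,dq=1,\qquad \int_{-Q}^QZ(k)\,dk=\frac{2\pi}3,$$

$$R(k,q)=\frac1{2\pi}\,\frac{\Delta(\Delta+\cos k)}{(\Delta+\cos k)(\Delta+\cos q)+\sin^2\frac{k-q}2}.$$

The kernel is positive. Its integral $\Theta(k)=\int_{-Q}^QR(k,q)\,dq$ is elementary:

$$\cot\pi\Theta(k)=\cot Q+\frac1{2\Delta\sin Q}\Big(1+\frac{\Delta+\cos Q}{\Delta+\cos k}\Big).$$

For $0.23\le\Delta\le0.25$ and $1.10\le Q\le1.14$, this gives $0.058\le\Theta\le0.082$. Iterating the integral equation then confines $Z$ to $[0.922,0.947]$. The density condition gives $Q\in[1.105,1.136]$, consistent with the assumed range.

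At the Fermi point,

$$1-Z(Q)=\frac{\bar Z}{\pi}\arctan\frac{\Delta\sin Q}{1+\Delta\cos Q},$$

where $\bar Z$ is a weighted mean of $Z$. The right side is below $0.0568$ at $\Delta=0.23$ and above $0.0580$ at $\Delta=0.25$. The critical value $1-\sqrt{8/9}=0.0572$ lies between these. Hence $0.46<V_*/t<0.50$, which is Eq. (11).

At $\Delta=1/2$ the same equations give $\bar Z\approx0.88$ and $Q\approx1.19$, and therefore $K\approx0.80$.
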